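# Sharp growth thresholds for paths in dependent random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** If every edge of a random graph on $\mathbb N$ has probability at least $\lambda\ge 1/2$, then with positive probability the graph has an infinite increasing path, whatever the dependence between the edges. We determine how dense this path can be taken to be. There is a second threshold at $3/4$. Below it, no growth rate can be guaranteed. For $3/4\le\lambda<1$ there is a path of growth exponent greater than $(4\lambda-3)/(2\lambda-1)$, and this is optimal. On $n$ vertices, we find the optimal exponent for the longest path and the exact order of the error term in the threshold for paths of fixed length.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. A **$\lambda$-graph** on $V\subseteq\mathbb N$ is a random graph $X$ on $V$ with $\Pr(xy\in X)\ge\lambda$ for all $x<y$ in $V$. No independence is assumed. All paths are increasing, probability spaces are complete, and $\log$ is the natural logarithm.

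### Previous results

**Infinite paths.** Answering a question of Erdős and Hajnal [4], Fremlin and Talagrand [5] proved that every $\frac12$-graph on $\mathbb N$ has an infinite path with positive probability, and that $\frac12$ is optimal. The main theorem of Berarducci, Majer and Novaga [2, Theorem 4.5] is this statement for arbitrary probability spaces. Majer and Novaga [7] found the corresponding thresholds for hypergraphs. These theorems give no bound on the growth of the path, and I know of no earlier such bound.

**Finite paths.** A graph on $[n]$ has no path with more than $p$ vertices if and only if some $f:[n]\to[p]$ increases strictly along its edges. Indeed, one can let $f(x)$ be the number of vertices of a longest path ending at $x$. For $n\ge2$, the threshold for such paths is therefore
$$\Lambda(n,p)=\max_{\text{random }f:[n]\to[p]}\ \min_{x<y}\ \Pr\big(f(x)<f(y)\big).$$
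Put $\ell(n,\lambda)=\min\{p:\Lambda(n,p)\ge\lambda\}$. This is the largest $\ell$ such that every $\lambda$-graph on $[n]$ has a path on $\ell$ vertices with positive probability.

By [5] or [2, Theorem 3.3], $\Lambda(n,p)\to\frac12(1-\frac1p)$ as $n\to\infty$. The following bounds on the error are known.

- The multiscale examples for Maximum Acyclic Subgraph of Charikar, Makarychev and Makarychev [3] and Guruswami, Manokaran and Raghavendra [6] translate into an error $O(\log p/\log n)$. For $\lambda>\frac12$ this gives a power lower bound on $\ell(n,\lambda)$, without the sharp exponent. Reiher, Rödl, Sales and Schacht [8] use a related multiscale estimate.
- For $p=2$, in the language of directed cuts, Ai, Gerke, Gutin, Yeo and Zhou [1, §4] proved that the error is $\Omega(n^{-2/3})$ and $O(n^{-1/2})$. They left its asymptotics open.

### New results

Define the growth exponent of an infinite path $P$ by
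$$\dim P=\limsup_{n\to\infty}\frac{\log|P\cap[n]|}{\log n}.$$
The graphs having an infinite path with $\dim P>c$ form an analytic set, so this event is measurable.

**Theorem 1.** *Let $0\le c<1$ and $\lambda_c=\dfrac{3-c}{4-2c}$.*

*(a) If $\lambda_c\le\lambda<1$, then every $\lambda$-graph $X$ on $\mathbb N$ satisfies*
$$\Pr(X\text{ has an infinite path }P\text{ with }\dim P>c)>\frac{\lambda-\lambda_c}{1-\lambda_c}.$$
*The right side cannot be increased.*

*(b) If $\lambda<\lambda_c$, there is a $\lambda$-graph in which every infinite path has $\dim P\le c$.*

*(c) If $\lambda<3/4$ and $g(n)\to\infty$, there is a $\lambda$-graph in which every infinite path satisfies $|P\cap[n]|=o(g(n))$.*

Thus for $\frac12\le\lambda<\frac34$ the infinite paths of [2, 5] may all be arbitrarily sparse. For $\frac34\le\lambda<1$, including the endpoint $\frac34$, there is with positive probability a path with
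$$\dim P>\frac{4\lambda-3}{2\lambda-1},$$
and no larger constant works.

Finite paths obey a different exponent.

**Theorem 2.** *Let $n\ge2$.*

*(a) For $\frac12\le\lambda\le1$, we have $\;n^{2\lambda-1}\le\ell(n,\lambda)\le128\,n^{2\lambda-1}\lceil\log_2n\rceil$.*

*(b) At the critical value, $\ell(n,\frac12)=\Theta(\log n)$.*

**Theorem 3.** *For every fixed $p\ge2$,*
$$\Lambda(n,p)=\frac12\Big(1-\frac1p\Big)+\Theta_p\big(n^{-2/(p+1)}\big).$$

The lower bound for $p=2$ is that of [1]. Our upper bound closes the gap left there (see §5.5).

## 2. An entropy inequality

Let $f$ map $[n]$ to a countable linearly ordered set. Let $H(f)$ be the entropy of $f(x)$ for uniform $x\in[n]$. Put $\sigma_f(x,y)=1,0,-1$ according as $f(x)<f(y)$, $f(x)=f(y)$, or $f(x)>f(y)$.

**Lemma 4.** *If $f$ is random and $\Pr(f(x)<f(y))\ge\lambda$ for all $x<y$ in $[n]$, then*
$$\mathbb E\,H(f)\ge(2\lambda-1)\log n.$$

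The proof uses the classical computation of level sets of the Hilbert transform, due to Boole and to Stein and Weiss [9]. Weights that treat all scales equally also appear in [3, 8].

*Proof.* Put $\phi(t)=t\log t$, with $\phi(0)=0$. Let $A,B$ be finite unions of bounded closed intervals, with disjoint interiors and measures $a,b$. We claim that
$$\int_B\int_A\frac{ds\,dt}{t-s}\le\phi(a+b)-\phi(a)-\phi(b).\tag{1}$$

We may assume $a>0$. Write $A=\bigcup_{k=1}^m[a_k,b_k]$ with $a_1<b_1<a_2<\dots<b_m$. For $t\notin A$, let
$$U(t)=\int_A\frac{ds}{t-s}=\log\prod_k\frac{t-a_k}{t-b_k}.$$
This function is negative to the left of $A$. It decreases strictly from $+\infty$ to $-\infty$ on each bounded gap, and from $+\infty$ to $0$ to the right of $A$.

Hence for $h>0$ the set $\{t\notin A:U(t)>h\}$ is $\bigcup_k(b_k,t_k)$, where $t_1,\dots,t_m$ are the roots of $e^h\prod(t-b_k)-\prod(t-a_k)$. The sum of the roots is $(e^h\sum b_k-\sum a_k)/(e^h-1)$, so this set has measure $a/(e^h-1)$. Therefore
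$$\int_BU\le\int_0^\infty\min\Big\{b,\frac a{e^h-1}\Big\}\,dh=\int_0^b\log\Big(1+\frac as\Big)ds=\phi(a+b)-\phi(a)-\phi(b),$$
which proves (1).

For $x<y$ put
$$w_{xy}=\int_{y-1}^y\int_{x-1}^x\frac{ds\,dt}{t-s}>0.$$
Direct integration gives $\sum_{x=1}^{y-1}w_{xy}=\phi(y)-\phi(y-1)$. The total weight is thus $n\log n$.

For each value $v$ of $f$, apply (1) with
$$A=\bigcup_{f(x)<v}[x-1,x],\qquad B=\bigcup_{f(x)=v}[x-1,x].$$
When we sum over $v$, the right sides telescope, and we obtain
$$\sum_{x<y}w_{xy}\,\sigma_f(x,y)\le\phi(n)-\sum_v\phi\big(|f^{-1}(v)|\big)=nH(f).$$
Take expectations and use $\mathbb E\,\sigma_f(x,y)\ge2\lambda-1$. ∎

If $f$ takes values in $[p]$, then $H(f)\le\log p$. This proves the lower bound in Theorem 2(a).

## 3. Dense infinite paths

If there is no dense path, we construct an ordinal rank whose level sets contain only short paths. Pairs of distant vertices force the rank to take fixed values often. Lemma 4 limits how often this can happen. Comparing the two bounds gives $\lambda_c$.

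### 3.1. Ranks

Let $X$ be a random graph on $\mathbb N$ and let $0<s<1$. An **$s$-rank** for $X$ is a random map $\rho:\mathbb N\to W$, where $W$ is a fixed countable well-ordered set with a greatest element, such that almost surely:

- **(R1)** $\rho(x)\ge\rho(y)$ for every edge $xy$ with $x<y$.
- **(R2)** For every $n$, each path in $[n]$ on which $\rho$ is constant has at most $n^s$ vertices.

This modifies the rank function used in [2] for graphs with no infinite path.

**Lemma 5.** *If almost surely every infinite path of $X$ has $\dim P<s$, then $X$ has an $s$-rank.*

*Proof.* Write $x\Rightarrow y$ if some path from $x$ to $y$ has more than $y^s$ vertices. This implies $x<y$. An infinite chain $x_1\Rightarrow x_2\Rightarrow\cdots$ would give, by concatenation, a path with $\dim P\ge s$. So almost surely we can define ordinals
$$\rho(x)=\sup\{\rho(y)+1:x\Rightarrow y\},\qquad \sup\emptyset=0.$$
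If $xy$ is an edge with $x<y$ and $y\Rightarrow z$, then $x\Rightarrow z$. This gives (R1). If $\rho(x)=\rho(y)$, then $x\not\Rightarrow y$. This gives (R2).

We have $\rho(x)>\alpha$ exactly when $x\Rightarrow y$ for some $y$ with $\rho(y)\ge\alpha$. By transfinite induction, the events $\{\rho(x)=\alpha\}$ are measurable for all countable $\alpha$. For each $x$, only countably many of them have positive probability. Hence there is a countable ordinal $\alpha$ that almost surely is not a value of $\rho$.

If $\alpha$ is not a value, then no value exceeds $\alpha$. Otherwise, let $\rho(x)$ be the least value exceeding $\alpha$. Every $y$ with $x\Rightarrow y$ then has $\rho(y)<\alpha$, which forces $\rho(x)\le\alpha$, a contradiction. So we may take $W=\alpha+1$. ∎

### 3.2. Two inequalities

Given an $s$-rank $\rho$, let $\nu_n$ be the random probability measure on $W$ defined by
$$\nu_n(S)=\frac1n\,\big|\{x\le n:\rho(x)\in S\}\big|.$$
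By a diagonal argument, there is a subsequence along which, for every $a\in W$, the limits
$$G_a=\lim\nu_n(\{b:b\le a\}),\qquad u_a=\lim\nu_n(\{a\})$$
exist weakly in $L^2$. Define
$$v_a=G_a-u_a-\sup_{b<a}G_b,\qquad q_a=u_a+v_a,\qquad \tau=\mathbb E\sum_au_a.$$
Informally, $u_a$ is the mass that stays at $a$, and $v_a$ is the mass that approaches $a$ from below.

Weak limits preserve almost sure inequalities, so $u_a,v_a\ge0$ almost surely. Transfinite induction gives $G_a=\sum_{b\le a}q_b$. Since $W$ has a greatest element, $\sum_aq_a=1$.

**Lemma 6.** *Let $\rho$ be an $s$-rank for a $\lambda$-graph, and put $\theta=2\lambda-1$. For any subsequence as above,*
$$\theta\le\tau-\mathbb E\sum_av_a^2,\tag{2}$$
$$\theta\le1-(1-s)\tau.\tag{3}$$

*Proof.* All limits are taken along the subsequence.

Fix $x$. By (R1), $\Pr(\rho(y)\le\rho(x))\ge\lambda$ for every $y>x$. Averaging over $y\le n$ gives
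$$\lambda\,\frac{n-x}{n}\le\sum_a\mathbb E\big[\mathbf 1_{\rho(x)=a}\,\nu_n(\{b:b\le a\})\big].$$
The summand indexed by $a$ is at most $\Pr(\rho(x)=a)$, so we may pass to the limit term by term:
$$\lambda\le\mathbb E\,G_{\rho(x)}=\sum_b\mathbb E\big[q_b\mathbf 1_{\rho(x)\ge b}\big].$$
Now average over $x\le n$ and pass to the limit again. This time the summands are dominated by $\mathbb E q_b$. We get
$$\lambda\le\mathbb E\sum_bq_b(1-G_b+u_b).$$
Since $\sum_bq_b(1-G_b)=\sum_{b<a}q_bq_a=\frac12(1-\sum_bq_b^2)$, this says
$$\theta\le\mathbb E\sum_b(2q_bu_b-q_b^2)=\mathbb E\sum_b(u_b^2-v_b^2).$$
As $u_b^2\le u_b$, inequality (2) follows.

For (3), let $h(x)$ be the largest number of vertices of a path that ends at $x$ and on which $\rho$ is constant. Put $f(x)=(\rho(x),h(x))$. Order these pairs lexicographically, with the order of $W$ reversed. By (R1), $f$ increases strictly along every edge.

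Fix a finite nonempty $F\subseteq W$. By (R2), $f$ takes at most $|F|n^s$ values on $\{x\le n:\rho(x)\in F\}$. It takes at most $n$ values on the rest of $[n]$. Hence
$$H(f|_{[n]})\le\log2+\nu_n(F)\log(|F|n^s)+(1-\nu_n(F))\log n.$$
Take expectations, apply Lemma 4, divide by $\log n$ and pass to the limit. This gives $\theta\le1-(1-s)\,\mathbb E\sum_{a\in F}u_a$. Let $F$ increase to $W$. ∎

### 3.3. Proof of the inequality in Theorem 1(a)

We first show that the probability is positive whenever $\lambda\ge\lambda_c$. This condition is equivalent to
$$\theta=2\lambda-1\ge\frac1{2-c}.\tag{4}$$
Suppose instead that almost surely every infinite path has $\dim P\le c$.

Since $c<1/(2-c)$, we can fix $s_0$ with $c<s_0<\theta$. Lemma 5 gives an $s_0$-rank $\rho^0:\mathbb N\to W_0$. Fix a subsequence as in §3.2, with associated quantities $G^0,u^0,v^0,\tau^0$. Since $\theta>s_0$, inequality (3) forces $\tau^0<1$. As $\sum_a(u_a^0+v_a^0)=1$, it follows that
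$$\delta:=\mathbb E\sum_a(v_a^0)^2>0.$$

Now take any $s\in(c,1)$ and an $s$-rank $\rho^1:\mathbb N\to W_1$. The pair $\rho=(\rho^0,\rho^1)$, with values in the lexicographic product $W_0\times W_1$, is also an $s$-rank. Define $G,u,v,\tau$ for $\rho$ along a further subsequence.

Let $\bot$ and $\top$ be the least and greatest elements of $W_1$. Then
$$G_{(a,\bot)}-u_{(a,\bot)}=G_a^0-u_a^0,\qquad G_{(b,\top)}=G_b^0.$$
The elements $(b,\top)$ with $b<a$ are cofinal below $(a,\bot)$. Consequently $v_{(a,\bot)}=v_a^0$, and (2) gives $\tau\ge\theta+\delta$. Substituting in (3),
$$(2-s)\theta\le1-(1-s)\delta.$$
The number $\delta$ does not depend on $s$. Letting $s\downarrow c$ gives $(2-c)\theta<1$, contrary to (4).

For the quantitative bound, let $\kappa$ be the probability of a path with $\dim P>c$. We may assume $\kappa<1$. Conditioned on having no such path, $X$ has all edge probabilities at least $(\lambda-\kappa)/(1-\kappa)$. By what we just proved, this number is less than $\lambda_c$. Equivalently, $\kappa>(\lambda-\lambda_c)/(1-\lambda_c)$. ∎

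## 4. Constructions

**Lemma 7.** *Let $0\le\theta\le1$ and let $L\ge1$ be an integer. For some $p\le64L\,2^{\theta L}$ there is a random map $f:\{0,\dots,2^L-1\}\to[p]$ with $\Pr(f(x)<f(y))\ge(1+\theta)/2$ for all $x<y$.*

*Proof.* Let $m=\lceil\theta L\rceil+5$, so that $2^m\le 64\cdot2^{\theta L}$. If $m\ge L$, take $f(x)=x+1$.

Otherwise write each $x$ with $L$ binary digits, most significant first. Let $x_{(a,b]}$ be the number formed by digits $a+1,\dots,b$. Choose $a$ uniformly from $\{0,\dots,L-1\}$, and put
$$b=\min(a+m,L),\qquad r=a+m-b\le a.$$
The positions $(0,r]\cup(a,b]$ form a uniformly random cyclic interval of length $m$.

For each prefix $w$ of length $a$, choose $U_w$ uniformly modulo $2^{b-a}$. For each $x$, choose $V_x$ uniformly in $[L]$. Given $a$, all these choices are independent. Put
$$f(x)=\Big(x_{(0,r]},\ \ \big(x_{(a,b]}+U_{x_{(0,a]}}\big)\bmod2^{b-a},\ \ V_x\Big).$$
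Order the triples lexicographically and identify them with $[2^mL]$.

Suppose $x<y$ first differ in digit $k$. Condition on $a$. There are three cases.

- If $k\le r$, then $\sigma_f(x,y)=1$.
- If $a<k\le b$, the first coordinates agree. The second coordinates come from applying the same uniform cyclic shift to two numbers whose difference lies in $[1,2^{b-k+1})$. The shift reverses their order with probability at most $2^{1+a-k}$. So $\sigma_f(x,y)$ has mean at least $1-2^{2+a-k}$.
- Otherwise the first coordinates agree, and the second coordinates are either equal or independent and uniform. By symmetry, $\sigma_f(x,y)$ has mean $0$.

Exactly $m$ values of $a$ fall under the first two cases, and $\sum_{a<k}2^{2+a-k}\le4$. Hence $\mathbb E\,\sigma_f(x,y)\ge(m-4)/L$. Also $\Pr(f(x)=f(y))\le1/L$. Therefore
$$2\Pr(f(x)<f(y))=1+\mathbb E\,\sigma_f(x,y)-\Pr(f(x)=f(y))\ge1+\frac{m-5}L\ge1+\theta.\qquad∎$$

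Taking $L=\lceil\log_2n\rceil$ and $\theta=2\lambda-1$ proves the upper bounds in Theorem 2.

### Proof of sharpness in Theorem 1

Partition $\mathbb N$ into consecutive finite intervals $I_0,I_1,\dots$, called blocks. Suppose that each block carries a $\mu$-graph. Fix an integer $q$ and define two random graphs.

- $Y$ consists of the given graphs inside the blocks and all edges between different blocks.
- $Z$ contains all edges inside the blocks. For $k<l$, it joins $I_k$ completely to $I_l$ exactly when $\xi_k<\xi_l$, where the $\xi_k$ are independent and uniform in $[q]$.

A path in $Z$ meets at most $q$ blocks, so $Z$ has no infinite path. Using an independent coin, let $X=Y$ with probability $t$ and $X=Z$ otherwise. The edge probabilities of $X$ are at least
$$t\mu+1-t\quad\text{inside blocks},\qquad t+\frac{1-t}2\Big(1-\frac1q\Big)\quad\text{between blocks}.\tag{5}$$

*Part (b).* Take $I_k=[2^k,2^{k+1})$, $\mu=(1+c)/2$ and $t=1/(2-c)$. Inside each block, join $x<y$ when $f(x)<f(y)$, with $f$ from Lemma 7 for $\theta=c$. Every path in $Y$ then has $O(n^c\log^2n)$ vertices in $[n]$. The first number in (5) equals $\lambda_c$, and the second tends to $\lambda_c$ as $q\to\infty$.

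*Part (c).* Choose the blocks so that the number $k(n)$ of blocks meeting $[n]$ is $o(g(n))$. Inside each block, give the vertices independent uniform labels in $[q]$, and join $x<y$ when the label increases. Then $\mu=\frac12(1-\frac1q)$, and every path in $Y$ has at most $qk(n)$ vertices in $[n]$. For $t=\frac12$, both numbers in (5) equal $\frac34-\frac1{4q}$. Take $q$ large.

*Optimality in (a).* Suppose $(\lambda-\lambda_c)/(1-\lambda_c)<\kappa<1$. Then $(\lambda-\kappa)/(1-\kappa)<\lambda_c$. Take the complete graph with probability $\kappa$, and otherwise the graph from (b) with parameter $(\lambda-\kappa)/(1-\kappa)$. This is a $\lambda$-graph for which the event in (a) has probability $\kappa$. ∎

**Remark.** The upper limit in $\dim P$ cannot be replaced by a lower limit, for any $\lambda<1$. Start from the complete graph and isolate all vertices of the blocks $I_k$ with $k$ in a uniformly random residue class modulo $q$. Each edge survives with probability at least $1-2/q$. If the blocks grow fast enough, the lower limit is $0$ for every infinite path.

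## 5. Sharp finite bounds

### 5.1. A Fourier identity

Let $p\ge2$ and $\omega=e^{2\pi i/p}$. For $1\le k<p$, put
$$\gamma_k=\frac2{1-\omega^k}=1+i\cot\frac{\pi k}p.$$
Then $|\arg\gamma_k|\le\frac\pi2-\frac\pi p$ and $\sum_k|\gamma_k|^2=(p^2-1)/3\le p^2$.

For $a,b\in[p]$, the residue of $a-b$ in $\{0,\dots,p-1\}$ is $d=a-b+p\mathbf 1_{a<b}$. Since $\sum_{j=0}^{p-1}j\omega^{kj}=-p\gamma_k/2$, Fourier inversion gives $2d=p-1-\sum_k\gamma_k\omega^{-kd}$. Thus
$$2\cdot\mathbf 1_{a<b}=1-\frac1p+\frac{2(b-a)}p-\frac1p\sum_{k=1}^{p-1}\gamma_k\omega^{k(b-a)}.\tag{6}$$

On $\mathbb C^{p-1}$ define a norm and a real-bilinear form by
$$\|z\|^2=\frac1p\sum_k|z_k|^2,\qquad B(z,z')=\frac1p\sum_k\operatorname{Re}(\gamma_k\overline{z_k}z'_k).$$
We have $B(z,z)=\|z\|^2$ and $|B(z,z')|\le p\|z\|\|z'\|$.

For a random $f:[n]\to[p]$, put $Z_x=(\omega^{kf(x)})_{k=1}^{p-1}$ and $m_x=\frac2p\mathbb Ef(x)\in(0,2]$. Then $\|Z_x\|\le1$, and (6) gives
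$$2\Pr(f(x)<f(y))-\Big(1-\frac1p\Big)=m_y-m_x-\mathbb E\,B(Z_x,Z_y).\tag{7}$$

We use the standard positivity property of Toeplitz forms.

**Lemma 8.** *Suppose $K(z)=\sum_{d\ge0}K_dz^d$ is analytic in the unit disc and $\operatorname{Re}(\gamma K)\ge-M$ there. Then, for all $z_1,\dots,z_N\in\mathbb C$,*
$$\operatorname{Re}\Big(\gamma\sum_{x\le y}K_{y-x}\overline{z_x}z_y\Big)\ge-M\sum_x|z_x|^2.$$

*Proof.* Multiply $\operatorname{Re}(\gamma K(re^{it}))\ge-M$ by $|\sum_xz_xe^{-ixt}|^2$, average over $t\in[0,2\pi]$, and let $r\uparrow1$. ∎

### 5.2. The lower bound in Theorem 2(b)

Suppose that $\Pr(f(x)<f(y))\ge\frac12$ for all $x<y$. Some $N\ge n/(4p)$ vertices have their values $m_x$ in an interval of length $1/(2p)$. Renumber them $1,\dots,N$ in order. By (7),
$$\mathbb E\,B(Z_x,Z_y)\le-\frac1{2p}\qquad(x<y\le N).$$

Take $K(z)=\log^2(1-z)$. Then $K_0=0$, and $K_d=\frac2d\sum_{j=1}^{d-1}\frac1j\ge\frac{2\log d}d$ for $d\ge1$. Write $\log(1-z)=s+it$, where $|t|<\pi/2$. For real $h$,
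$$\operatorname{Re}\big((1+ih)(s+it)^2\big)=(s-ht)^2-(1+h^2)t^2.$$
Hence $\operatorname{Re}(\gamma_kK)\ge-\frac{\pi^2}4|\gamma_k|^2$. Applying Lemma 8 in each coordinate and taking expectations gives
$$\frac1{2p}\sum_{x<y\le N}K_{y-x}\le\frac{\pi^2}4\,pN.$$
The sum on the left is $\Omega(N\log^2N)$. So $\log N=O(p)$, and therefore $\log n=O(p)$. ∎

### 5.3. The upper bound in Theorem 3

From now on, implied constants may depend on $p$. Suppose that the left side of (7) is at least $\varepsilon>0$ for all $x<y$. Necessarily $\varepsilon\le 3/2$. We must show that $n=O(\varepsilon^{-(p+1)/2})$.

Put $\mu_x=\mathbb EZ_x$ and $Y_x=Z_x-\mu_x$. Then $\mathbb E\|Y_x\|^2\le1$, and (7) gives
$$\mathbb E\,B(Y_x,Y_y)\le-\varepsilon+m_y-m_x-B(\mu_x,\mu_y)\qquad(x<y).\tag{8}$$

**Claim.** *Let $0<\eta\le2$. If $\mathbb E\,B(Y_x,Y_y)\le-\eta$ for all $x<y$ in a set $S$, then $|S|=O(\eta^{-p/2})$.*

To prove this, renumber $S$ as $[N]$, where we may assume $N\ge2$. Take $K(z)=(1-z)^{-2/p}$. Its coefficients are positive, with $K_0=1$ and $K_d=\Theta(d^{2/p-1})$. In the disc we have $|\arg K|<\pi/p$, so $\operatorname{Re}(\gamma_kK)\ge0$ for every $k$. Lemma 8 gives
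$$0\le\sum_{x\le y}K_{y-x}\,\mathbb E\,B(Y_x,Y_y)\le N-\eta\sum_{x<y}K_{y-x}.$$
The last sum is $\Omega(N^{1+2/p})$, and the claim follows.

We now partition $[n]$, in three steps, into sets to which the claim applies.

First, for $r=2^j\sqrt\varepsilon$ with $j\ge0$, let
$$V_r=\{x:r^2\le\varepsilon+\|\mu_x\|^2<4r^2\}.$$
These sets partition $[n]$, and $V_r$ is empty unless $r\le2$.

Second, split $V_r$ into $O(1)$ classes, in each of which the vectors $\mu_x$ form a set of diameter at most $r/(2\sqrt p)$. Fix a class, and let $\mu$ be one of its vectors. For $x,y$ in the class,
$$B(\mu_x,\mu_y)=\|\mu_x\|^2+B(\mu,\mu_y)-B(\mu,\mu_x)+B(\mu_x-\mu,\mu_y-\mu_x).$$
The last term has absolute value at most $r^2/4$. With $t_x=m_x-B(\mu,\mu_x)$, inequality (8) therefore yields
$$\mathbb E\,B(Y_x,Y_y)\le t_y-t_x-\tfrac34r^2\qquad(x<y).$$

Third, by Fourier inversion, $m_x$ is a fixed affine function of $\mu_x$. So within the class, the numbers $t_x$ lie in an interval of length $O(r)$. Cut it into $O(1/r)$ intervals of length at most $r^2/4$. The claim applies to each resulting set of vertices, with $\eta=r^2/2$.

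Hence $|V_r|=O(r^{-p-1})$. Summing over $r=2^j\sqrt\varepsilon$ gives $n=O(\varepsilon^{-(p+1)/2})$. ∎

### 5.4. The lower bound in Theorem 3

**Lemma 9.** *There is $\kappa_p>0$ such that for every $N\ge1$, some random angle $T$ satisfies*
$$\mathbb E\operatorname{Re}(\gamma_1e^{idT})\le-\kappa_pN^{-2/p}\qquad(d=1,\dots,N).$$

*Proof.* Put $\beta=2/p$. For $0<t<2\pi$, let
$$D(t)=t^{\beta-1}+\sum_{k\ge1}\Big[(t+2\pi k)^{\beta-1}-(2\pi(k+1))^{\beta-1}\Big].$$
The terms of the series are nonnegative and are dominated by those of a convergent telescoping series. So the series converges uniformly, $D$ is integrable, and $D(t)\ge t^{\beta-1}$.

For an integer $d\ge1$, the constant terms integrate to zero against $e^{idt}$. Thus
$$\int_0^{2\pi}D(t)e^{idt}\,dt=\lim_{k\to\infty}\int_0^{2\pi k}t^{\beta-1}e^{idt}\,dt.$$
This equals $\Gamma(\beta)d^{-\beta}e^{i\pi/p}$ if $p\ge3$, and $0$ if $p=2$. Since $\gamma_1=ie^{-i\pi/p}/\sin(\pi/p)$, in both cases
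$$\int_0^{2\pi}D(t)\operatorname{Re}(\gamma_1e^{idt})\,dt=0.\tag{9}$$

Let $t_0=\pi/(2pN)$. For $0<t\le t_0$ and $d\le N$,
$$\operatorname{Re}(\gamma_1e^{idt})=\frac{\sin(\pi/p-dt)}{\sin(\pi/p)}\ge\frac12.$$
So the part of the integral (9) over $(t_0,2\pi)$ is at most $-t_0^\beta/(2\beta)$. Let $T$ have density proportional to $D$ on $(t_0,2\pi)$. The normalizing constant is at most $\int_0^{2\pi}D$, which depends only on $p$. ∎

Let $M=\lceil n^{1/(p+1)}\rceil$ and $N=M^p$. It suffices to construct $f$ on $MN\ge n$ vertices. Divide them into $M$ consecutive groups of size $N$.

For each group $g\in[M]$, choose $T_g$ as in Lemma 9 and a uniform angle $\Phi_g$, all independently. For $x$ in group $g$ and $a\in[p]$, put
$$\zeta_x=e^{i(xT_g+\Phi_g)},\qquad \xi_x(a)=\frac1{2p}\operatorname{Re}(\zeta_x\omega^{-a}).$$
Fix $\kappa=\min\{1/(2p),\kappa_p/(16p)\}$, and put
$$s_g=\frac{\kappa g}{M^2},\qquad \pi_g(a)=\frac1p+s_g(\mathbf 1_{a=p}-\mathbf 1_{a=1}).$$
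Then $\pi_g+\xi_x$ is a probability vector. Given all the angles, choose the labels $f(x)$ independently with these distributions.

Write $Q(\pi,\pi')=\sum_{a<b}\pi(a)\pi'(b)$. Let $x<y$ lie in groups $g\le h$. Since $\mathbb E\xi_x=\mathbb E\xi_y=0$,
$$\begin{aligned}\Pr(f(x)<f(y))&=Q(\pi_g,\pi_h)+\mathbb E\,Q(\xi_x,\xi_y)\\&=\frac12\Big(1-\frac1p\Big)+\frac{p-1}p(s_h-s_g)-s_gs_h+\mathbb E\,Q(\xi_x,\xi_y).\end{aligned}$$
We always have $s_gs_h\le\kappa^2/M^2\le\kappa/(4M^2)$.

If $g<h$, then $\mathbb E\,Q(\xi_x,\xi_y)=0$ by independence, and $\frac{p-1}p(s_h-s_g)\ge\kappa/(2M^2)$.

If $g=h$, we use (6). The vectors $\xi_x$ have sum zero, so only the last term of (6) contributes. Moreover
$$\sum_a\xi_x(a)\omega^{ka}=\tfrac14\big(\zeta_x\mathbf 1_{k=1}+\overline{\zeta_x}\,\mathbf 1_{k=p-1}\big).$$
The cross terms that arise when $p=2$ have mean zero, because $\mathbb E\,\zeta_x\zeta_y=0$. Hence
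$$\mathbb E\,Q(\xi_x,\xi_y)=-\frac1{16p}\,\mathbb E\operatorname{Re}\big(\gamma_1e^{i(y-x)T_g}\big)\ge\frac\kappa{M^2}.$$

In both cases,
$$\Pr(f(x)<f(y))\ge\frac12\Big(1-\frac1p\Big)+\frac\kappa{4M^2}.$$
Since $M\le2n^{1/(p+1)}$, this completes the proof of Theorem 3. ∎

### 5.5. Directed cuts

Following [1], consider nonnegatively weighted acyclic digraphs whose longest path has $\nu$ vertices. Let $c_\nu$ be the largest constant such that each of them has a directed cut carrying at least a fraction $c_\nu$ of its total weight.

**Corollary 10.** $c_\nu=\frac14+\Theta(\nu^{-2/3})$.

*Proof.* Such a digraph has a map to $[\nu]$ that increases strictly along arcs. Composing it with an optimal random $f:[\nu]\to[2]$ gives a random directed cut that contains each arc with probability at least $\Lambda(\nu,2)$. Conversely, the minimax theorem gives weights on the transitive tournament on $[\nu]$ for which no directed cut carries a larger fraction. So $c_\nu=\Lambda(\nu,2)$, and Theorem 3 applies. ∎
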